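\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{The cardinalities of free homotopy classes of closed orbits\\ of Anosov flows in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract} $-$
We determine which sets occur as the set of cardinalities of the free homotopy classes of closed orbits of an Anosov flow in a closed $3$-manifold. Such a set is always finite. Every finite set containing $1$ or $\infty$ occurs. The only others are the sets $\{2d : d \text{ divides } k\}$ and, for $k$ odd, these sets with $k$ added. No transitivity or orientability is assumed. For $\R$-covered flows with transversely orientable foliations we also determine which cardinalities can be attained by infinitely many orbits.}

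\section{Introduction}

A closed orbit of an Anosov flow $\Phi$ in a closed connected $3$-manifold may be freely homotopic to other closed orbits, and their number may depend on the orbit. We ask which numbers can coexist in one flow. As in \cite{Fe4}, closed orbits are traversed once and their orientations are ignored. The {\em free homotopy class} of a closed orbit consists of all closed orbits freely homotopic to it, itself included. Let
$$\Sigma(\Phi)\ \subset\ \{1,2,3,\dots\}\cup\{\infty\}$$
be the set of cardinalities of these classes.

This set is $\{1\}$ for suspensions, $\{2\}$ for geodesic flows of orientable hyperbolic surfaces, and $\{\infty\}$ for flows in hyperbolic manifolds constructed by Fenley \cite{Fe1}. In \cite{Fe4} Fenley showed that finite and infinite classes can coexist: there are infinitely many flows with $\Sigma(\Phi)=\{2,\infty\}$, each value being attained by infinitely many orbits. Barthelm\'e and Fenley \cite{BF} found such mixed behavior in many other manifolds, and they gave non algebraic flows all of whose classes are finite. They also proved that an $\R$-covered flow without infinite classes is a suspension or, up to finite covers, a geodesic flow. More recently Fenley \cite{Fe5} proved that the classes of a non $\R$-covered flow in a hyperbolic manifold have bounded cardinality.

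We give the complete list of the sets $\Sigma(\Phi)$. For $k\geq1$ let
$$E_k=\{2d : d\geq 1,\ d \text{ divides } k\},\qquad\text{and for $k$ odd let}\quad E'_k=E_k\cup\{k\}.$$
We call these the {\em divisor sets}.

\begin{mainthm}
A set $\Sigma\subset\{1,2,\dots\}\cup\{\infty\}$ is equal to $\Sigma(\Phi)$ for some Anosov flow $\Phi$ in a closed $3$-manifold if and only if $\Sigma$ is finite and at least one of the following holds:
$$\text{i) } 1\in\Sigma,\qquad \text{ii) } \infty\in\Sigma,\qquad \text{iii) } \Sigma \text{ is a divisor set}.$$
Each of these sets is realized by a transitive flow in an orientable manifold.
\end{mainthm}

For instance $\{3,8,\infty\}$, $\{1,5,7\}$ and $\{2,3,6\}$ occur, while $\{4\}$ and $\{2,3\}$ do not. For $\R$-covered flows with transversely orientable foliations, which is the setting of \cite{Fe4}, Theorem \ref{refined} also determines the values that can be attained by infinitely many orbits. In particular the main theorem of \cite{Fe4} remains true, for flows obtained by surgery followed by a finite cover, with $\{2\}$ replaced by any finite union of divisor sets.

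The main restriction, proved in section \ref{bounded}, is that the finite classes of any one flow have bounded cardinality. The idea is to thicken the graph of a Markov partition to a surface, in such a way that two closed orbits which cross in the surface have interlaced free homotopies. An orbit lying in the subsurface filled by orbits with long free homotopies then has a long free homotopy too, and a chain of subsurfaces can grow only a bounded number of times. This last principle is familiar from the study of long essential annuli, see \cite{CL}. In section \ref{skewed} we show how Seifert pieces produce the divisor sets. Section \ref{examples} contains the examples. Those with infinite classes build on the surgery method of \cite{Fe4}, and those with $1\in\Sigma$ and no infinite class are finite covers of the Bonatti--Langevin flow \cite{BL}.

\section{Previous results and definitions}\label{previous}

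Let $\Phi$ be an Anosov flow in $M$ and let $G=\pi_1(M)$. The manifold $M$ is irreducible and $G$ is torsion free. Flows are considered up to orbit equivalence.

\subsection{The orbit space and lozenges}

The orbit space $\oo$ of the flow lifted to the universal cover is a plane with two transverse foliations by lines, and $G$ acts on it \cite{Ba1,Fe1}. We draw the stable leaf $s(x)$ of a point $x$ horizontally and its unstable leaf $u(x)$ vertically, and we orient both foliations. Thus a stable leaf has an upper and a lower side, and an unstable leaf has a left and a right side. A stable and an unstable leaf meet at most once. The {\em cross} $X(x)=s(x)\cup u(x)$ consists of $x$ and four open rays, and it cuts $\oo$ into four open quadrants. Let $G_0$ be the subgroup of $G$ preserving both orientations. It has index at most $4$ and contains all squares.

Stabilizers of points and of leaves are trivial or infinite cyclic. A point with non trivial stabilizer is called {\em periodic}. A leaf with non trivial stabilizer contains exactly one periodic point, and this point has the same stabilizer. If $x$ has stabilizer $\langle g\rangle$, then the free homotopy class of the corresponding closed orbit consists of the projections of the points with stabilizer $\langle g\rangle$.

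Let $D(x)$ be the set of points $z$ such that $s(z)$ meets the upper ray of $x$ and $u(z)$ meets the right ray of $x$. It is a {\em positive lozenge} with corners $x$ and $x^+$ if
\begin{itemize}
\item the upper ray of $x$ and the lower ray of $x^+$ meet the same stable leaves, and
\item the right ray of $x$ and the left ray of $x^+$ meet the same unstable leaves.
\end{itemize}
In that case $x^+$ is unique, and each of these stable leaves meets each of these unstable leaves. A {\em positive string} is a sequence $(x_j)$, indexed by an interval of $\Z$, with $x_{j+1}=x_j^+$. Negative lozenges and strings are defined by exchanging left and right. The crosses of the two corners of a lozenge are disjoint, and by induction a positive string satisfies, for $i<j$,
\begin{equation}\label{nest}
\begin{array}{l}
X(x_j) \text{ lies in the upper right quadrant of } x_i,\\
X(x_i) \text{ lies in the lower left quadrant of } x_j.
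\end{array}
\end{equation}
The flow is {\em $\R$-covered} if the leaf spaces of the two foliations of $\oo$ are homeomorphic to $\R$.

\begin{theorem}\label{facts}
Suppose that $\Phi$ is not a suspension.
\begin{itemize}
\item[(a)] \cite{Fe2} If $1\neq g\in G_0$ fixes $x$, then $\Fix(g)$ is the set of points joined to $x$ by a finite chain of lozenges with common corners. The element $g$ moves the two corner orbits of such a lozenge in opposite flow directions. In particular all points of $\Fix(g)$ have the same stabilizer in $G_0$, and $\Fix(g^n)=\Fix(g)$ for $n\neq0$.
\item[(b)] \cite{Fe3} Two distinct leaves which are not separated in their leaf space are invariant under a common non trivial element of $G_0$. There are finitely many such leaves up to the action of $G$. Consequently only finitely many of the sets $\Fix(g)$ in (a), up to $G$, are not strings (see also \cite{BF}).
\item[(c)] \cite{Fe3} There is no product region. That is, there is no stable segment such that the unstable rays issuing from its points on one side all meet the same stable leaves.
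\item[(d)] \cite{Ba2} Every subgroup of $G$ isomorphic to $\Z^2$ has a non trivial element with a fixed point.
\item[(e)] \cite{BBM} If $\Phi$ is not $\R$-covered, then some periodic point is not a corner of any lozenge.
\end{itemize}
\end{theorem}

\begin{lemma}\label{twisted}
An element of $G-G_0$ fixes at most one point of $\oo$.
\end{lemma}

\begin{proof}
If it fixes $x$ then it preserves no quadrant of $x$, and $x$ is the only periodic point in $X(x)$.
\end{proof}

Every Anosov flow in a closed $3$-manifold has a {\em Markov partition}, by Ratner \cite{Ra} in the transitive case and by Iakovoglou \cite{Ia} in general. This is a finite family of disjoint rectangles, transverse to the flow and meeting every half orbit, whose horizontal and vertical segments lie in stable and unstable leaves respectively. Each rectangle is divided into finitely many horizontal strips of full width, and also into finitely many vertical strips of full height. The first return map sends the interiors of the horizontal strips onto the interiors of the vertical strips, and pairs these strips bijectively. An orbit is determined by the sequence of strips that it visits.

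\subsection{$\R$-covered flows and Dehn surgery}

An $\R$-covered flow is transitive, and it is either a suspension or {\em skewed} \cite{Ba1,Fe1}. Suppose that $\Phi$ is skewed and that its foliations are transversely orientable, so that $G=G_0$. For a suitable choice of orientations all lozenges are positive, and $\eta(x)=x^+$ is a homeomorphism of $\oo$ commuting with $G$. We identify the stable leaf space with $\R$ so that $\eta^2$ induces $t\mapsto t+1$.

\begin{theorem}[\cite{BF}]\label{allfinite}
If $\Phi$ is $\R$-covered and $\infty\notin\Sigma(\Phi)$, then $\Phi$ is a suspension or, up to finite covers, a geodesic flow. In the second case $M$ is Seifert fibered.
\end{theorem}

Let $\mu$ be the meridian of a closed orbit, and $\lambda$ the longitude given by its stable leaf. Fried's $(1,n)$ surgery \cite{Fr} yields a flow in the manifold obtained by Dehn surgery with new meridian $\mu+n\lambda$, and it does not change the flow in the complement of the orbit. For transitive flows the result is orbit equivalent to a smooth Anosov flow \cite{Sh}.

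\begin{theorem}[\cite{Fe1}]\label{surgery}
Let $\gamma$ be a closed orbit of a skewed flow with transversely orientable foliations. For all $n$ of one sign, $(1,n)$ surgery on $\gamma$ produces a flow of the same kind.
\end{theorem}

An {\em elementary Birkhoff annulus} is an immersed annulus bounded by closed orbits, whose interior is transverse to the flow and contains no closed leaf of the induced stable or unstable foliation. The two boundary orbits of a lift of it are the corners of a lozenge \cite{Ba2}. For example, the unit vectors along a two sided closed geodesic which point to one side of it form such an annulus.

\begin{theorem}[\cite{CR}]\label{link}
Let $S$ be an orientable hyperbolic surface of finite area. Take finitely many distinct closed geodesics without triple points, whose complement is a union of disks and once punctured disks, and orient each of them. Then the complement of their tangent lifts in $T_1S$ is hyperbolic of finite volume.
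\end{theorem}

The same holds for the interior of a surface with geodesic boundary, because deforming the metric moves the link by an isotopy. For a single geodesic compare Proposition 3.1 of \cite{Fe4}.

\subsection{Torus decompositions and the Bonatti--Langevin flow}\label{torus}

We refer to \cite{AFW} for the torus decomposition. Suppose that $M$ is orientable and $\Phi$ is not a suspension. Then every subgroup $\Z^2$ of $G$ is conjugate into the group of a decomposing torus or of a Seifert piece. A Seifert piece, which may be all of $M$, either has a hyperbolic base orbifold or is the twisted $I$-bundle over the Klein bottle.

Let $Z$ be the projective plane minus two open disks, and let $\widehat Z$ be its orientation cover, with involution $\iota$. Let $P$ be the quotient of $\widehat Z\times\R/\Z$ by $(z,t)\mapsto(\iota z,-t)$. It is a circle bundle over $Z$. Each of its two boundary tori has a basis $(c,h)$, where $c$ lies in $\{t=0\}$ and $h$ is the fiber. Glue these tori by a map exchanging $c$ and $h$ up to sign, so as to obtain an orientable manifold.

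\begin{theorem}[\cite{BL,Ba3}]\label{BLflow}
This manifold carries a transitive Anosov flow transverse to the gluing torus. Exactly one orbit misses the torus, and it is a fiber of $P$.
\end{theorem}

\section{A uniform bound for finite free homotopy classes}\label{bounded}

In this section we prove the finiteness statement in the Main theorem.

\begin{theorem}[uniform bound]\label{bound}
For every Anosov flow $\Phi$ in a closed $3$-manifold the set $\Sigma(\Phi)$ is finite.
\end{theorem}

We may assume that $\Phi$ is not a suspension.

\subsection{Comparing strings}

Fix $n\geq1$ and let $\oo_n$ be the set of points $x$ which begin a positive string $x=x_0,x_1,\dots,x_n$. For such a point put
$$(a_j(x),b_j(x))=\begin{cases}(u(x_j),s(x_j))& j \text{ even},\\ (s(x_j),u(x_j))& j \text{ odd}.\end{cases}$$
For $x,z\in\oo_n$ write $x\to z$ if $a_j(x)$ meets $b_j(z)$ for all $0\leq j<n$. Clearly $x\to x$. The point of the next lemma is that $n$ does not decrease when it is applied, so it can be applied any number of times.

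\begin{lemma}\label{arrow}
Let $x,y,z\in\oo_n$.
\begin{itemize}
\item[i)] If $z\in D(x)$, then $x\to z$ and $z\to x$.
\item[ii)] If $x\to y$, $y\to z$ and $u(x)$ meets $s(z)$, then $x\to z$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $q$ lies in a positive lozenge $D(p)$, then $u(p^+)$ meets the right ray of $q$ and $s(p^+)$ meets its upper ray, so $p^+\in D(q)$. Using this twice at each step we get $z_j\in D(x_j)$ for all $j<n$. Hence $u(x_j)$ meets $s(z_j)$ and $s(x_j)$ meets $u(z_j)$.

ii) We use induction on $j$, the case $j=0$ being a hypothesis. Suppose that $a_j(x)$ meets $b_j(z)$ and that $j+1<n$. Label the points $x_j,z_j$ as $p,q$, in the order for which these two leaves are $s(p)$ and $u(q)$. We must show that $u'=u(p^+)$ meets $s'=s(q^+)$. Let $w=y_{j+1}$. Since $x\to y\to z$, the leaf $s'$ meets $u(w)$ and the leaf $u'$ meets $s(w)$.

\smallskip\noindent
\underline{Case 1} $-$ $s'$ meets the lower ray of $w$.

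Then $s(w)$ is above $s'$, so $u'$ has a point above $s'$. By (\ref{nest}) the leaf $u(q)$ is below $s'$, and therefore so is the stable leaf $s(p)$, which meets it. A point of the upper ray of $p$ which is close to $p$ is still below $s'$, and its stable leaf meets $u'$. So $u'$ also has a point below $s'$, and it meets $s'$.

\smallskip\noindent
\underline{Case 2} $-$ $u'$ meets the left ray of $w$.

This is Case 1 with the two foliations exchanged.

\smallskip\noindent
\underline{Case 3} $-$ Neither of the above holds.

If one of $s',u'$ contains $w$, they meet. Otherwise they meet the upper and the right ray of $w$ respectively. As $j+1<n$, the set $D(w)$ is a lozenge, so again they meet.
\end{proof}

\begin{lemma}\label{fixedleaf}
Let $g\in G_0$ have a finite non empty fixed set. Let $s$ be a stable leaf and $u$ an unstable leaf such that $g^l s$ meets $u$ for all $l\geq0$. Then $g$ preserves a stable leaf which meets the closure of the union of the stable leaves crossing $u$.
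\end{lemma}

\begin{proof}
This is clear if $gs=s$ or $gu=u$, so suppose otherwise. Every $g^ls$ with $l\geq0$ meets both $u$ and $g^{-1}u$, and these leaves form a monotone sequence because $g\in G_0$. Let $\zeta$ be the segment of $s$ between $u$ and $g^{-1}u$. An unstable leaf through an interior point of $\zeta$ separates $u$ from $g^{-1}u$, so it meets all the $g^ls$. If the intersection points escaped to infinity in every unstable leaf through $\zeta$, we would have a product region. So in one of these leaves they converge to a point $p$.

Both $s(p)$ and $gs(p)$ are limits of the sequence $g^ls$. We claim that they are equal. If not, they are not separated. By Theorem \ref{facts} (a) and (b) they contain periodic points $q$ and $gq$ with the same stabilizer $\langle f\rangle$ in $G_0$. Then $g$ normalizes $\langle f\rangle$, so $f$ commutes with $g^2$ and permutes the finite set $\Fix(g^2)=\Fix(g)$. A non trivial power of $f$ fixes a point of this set, so $f$ and $g$ have a common non trivial power. By Theorem \ref{facts} (a) we get $gq=q$, a contradiction.
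\end{proof}

\subsection{Closed orbits as curves in a surface}

\begin{lemma}\label{surface}
Let $S$ be an orientable complete hyperbolic surface of finite topological type. There is $K$ such that in any sequence $c_1,\dots,c_K$ of closed geodesics of $S$, some $c_i$ is freely homotopic to a loop contained in $c_1\cup\dots\cup c_{i-1}$.
\end{lemma}

\begin{proof}
Consider a sequence in which this never happens. Let $W_i$ be a regular neighborhood of $c_1\cup\dots\cup c_i$ together with its complementary disks. We may take $W_{i-1}$ in the interior of $W_i$, with $W_0=\emptyset$. Every loop in $W_i$ is homotopic into $c_1\cup\dots\cup c_i$. No component of the closure of $W_i-W_{i-1}$ is a disk, so
$$\chi(S)\leq\chi(W_i)\leq\chi(W_{i-1})\leq0.$$

Call $i$ special if $\chi(W_i)<\chi(W_{i-1})$, or if the image of $c_i$ is a simple curve disjoint from the earlier ones. The number of special indices is bounded in terms of $S$. It bounds the number of components of $W_i$, so the number of boundary circles of $W_i$ is bounded as well.

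If $i$ is not special, then $W_i$ is obtained from $W_{i-1}$ by adding annuli, each of which is a collar or joins two boundary circles. They are not all collars, because $c_i$ is not homotopic into $W_{i-1}$. So the number of boundary circles drops. This bounds the number of consecutive indices which are not special, and hence the length of the sequence.
\end{proof}

\begin{proposition}\label{finitestrings}
There is a bound on the cardinality of those sets $\Fix(g)$, with $g\in G_0$, which are finite strings.
\end{proposition}

\begin{proof}
After lifting to a finite cover we have $G=G_0$. Suppose that there is no bound. Reversing one orientation if necessary, we get arbitrarily long finite positive strings of the form $\Fix(g)$. The first point of each of them determines a closed orbit, and we call the number of lozenges in the string the {\em height} of this orbit.

\medskip\noindent
{\bf The surface.}
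Fix a Markov partition. Let $\mathcal G$ be the directed graph with a vertex for each rectangle and an edge for each horizontal strip, going to the rectangle which contains its image. At a vertex, the outgoing edges correspond to the horizontal strips and the incoming edges to the vertical strips. Draw the vertex in the plane as follows:
\begin{itemize}
\item the outgoing edges leave to the east, in the same vertical order as their strips;
\item the incoming edges arrive from the west, and their order from top to bottom is the order of their strips from left to right.
\end{itemize}
These cyclic orders thicken $\mathcal G$ to an oriented surface with boundary.

The boundaries of the strips lie in finitely many leaves, so they meet finitely many closed orbits, which we discard. Every other closed orbit determines a directed loop in $\mathcal G$, and is determined by it. Replace $\mathcal G$ by a component which carries orbits of arbitrarily large height. It carries infinitely many orbits, so it has negative Euler characteristic. Give the interior $S$ of its thickening a complete hyperbolic metric without cusps.

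The universal cover $\mathcal T$ of $\mathcal G$ is a planar tree. Following the flow in the universal cover of $M$ and projecting to $\oo$, we assign to each vertex $v$ of $\mathcal T$ a product rectangle $R_v\subset\oo$. This assignment is equivariant under a homomorphism $\rho:\pi_1(\mathcal G)\to G$. By the Markov property,
\begin{equation}\label{markov}
\text{if there is a directed path from $v$ to $w$, every stable leaf meeting $R_w$ crosses $R_v$.}
\end{equation}
The rectangles along a directed line $\ell$ of $\mathcal T$ have a single common point $x(\ell)$.

Let $\ell,\ell'$ be lifts of loops of our orbits, and suppose that the corresponding geodesics cross in the universal cover of $S$. Then $\ell\cap\ell'$ is a compact directed segment from a vertex $v$ to a vertex $w$, possibly with $v=w$. One of the lines, say $\ell$, arrives at $v$ above the other and leaves $w$ below it. By our choice of orders, $x(\ell')$ is to the right of $u(x(\ell))$ and above $s(x(\ell))$. Both points lie in $R_v$, so
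\begin{equation}\label{cross}
x(\ell')\in D(x(\ell)).
\end{equation}

\medskip\noindent
{\bf Choice of the orbits.}
Let $K$ be given by Lemma \ref{surface}. Choose orbits $\alpha_1,\dots,\alpha_K$ carried by $\mathcal G$ whose heights satisfy $n_{j-1}\geq4(n_j+2)$, and let $c_j$ be the corresponding closed geodesics of $S$. Some $c_i$ is homotopic into $c_1\cup\dots\cup c_{i-1}$. So a deck transformation $\gamma$ representing the directed loop of $\alpha_i$ preserves a component of the preimage of this union in the universal cover of $S$.

Let $\mathcal F$ be the family of directed lines of $\mathcal T$ corresponding to the geodesics in that component. It is invariant under $\gamma$, and any two of its lines are joined by a finite chain of lines of $\mathcal F$ in which consecutive lines cross. Put $n=n_{i-1}$ and $g=\rho(\gamma)$. Then $x(\ell)\in\oo_n$ for all $\ell\in\mathcal F$, and $\Fix(g)$ has exactly $n_i+1$ points.

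\medskip\noindent
{\bf Claim.} {\em If $\ell,\ell'\in\mathcal F$ share a vertex, then $x(\ell)\to x(\ell')$.}

By (\ref{cross}) and Lemma \ref{arrow} i) there is a chain $\ell=\ell_0,\dots,\ell_r=\ell'$ in $\mathcal F$ in which $\ell_t$ meets $\ell_{t+1}$ and $x(\ell_t)\to x(\ell_{t+1})$ for each $t$. We prove by induction on $r$ that $x(\ell_0)\to x(\ell_r)$ for every such chain whose two ends meet.

For $r\leq 1$ there is nothing to prove. For $r=2$ this is Lemma \ref{arrow} ii), since $x(\ell_0)$ and $x(\ell_2)$ lie in a common rectangle. Let $r\geq3$. In the intersection graph of a family of subtrees of a tree, every cycle of length at least four has a chord \cite{Ga}. So $\ell_a$ meets $\ell_b$ for some $a,b$ with $2\leq b-a<r$. By induction $x(\ell_a)\to x(\ell_b)$. We can then delete the lines between $\ell_a$ and $\ell_b$ and use induction again. This proves the claim.

\medskip\noindent
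{\bf Too many fixed points.}
The union of the lines of $\mathcal F$ is a subtree invariant under $\gamma$, so it contains the axis of $\gamma$. Let $e_k$, $k\in\Z$, be the consecutive edges of this directed line, with $\gamma e_k=e_{k+p}$ and $p>0$. Choose $\ell_k\in\mathcal F$ containing $e_k$, so that $\ell_{k+p}=\gamma\ell_k$, and put $y=x(\ell_0)$.

By the claim $x(\ell_k)\to x(\ell_{k+1})$ for all $k$. By (\ref{markov}) the leaf $u(y)$ meets $s(x(\ell_k))$ for all $k\geq0$. Repeated use of Lemma \ref{arrow} ii) gives $y\to x(\ell_k)$ for all $k\geq 0$, and in particular $y\to g^ly$ for all $l\geq0$. Thus for every even $j<n$,
$$g^ls(y_j)\ \text{ meets }\ u(y_j)\quad\text{for all } l\geq0.$$

Let $j$ be even with $0<j<n$. By (\ref{nest}), the stable leaves meeting $u(y_j)$ lie in the closed region between $s(y_{j-1})$ and $s(y_{j+1})$. By Lemma \ref{fixedleaf} this region contains a stable leaf invariant under $g$, and hence a fixed point of $g$. The regions with $j=2,6,10,\dots$ are pairwise disjoint. There are at least $n_i+2$ of them, because $n\geq4(n_i+2)$. This contradicts the fact that $g$ has $n_i+1$ fixed points.
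\end{proof}

\subsection{Proof of Theorem \ref{bound}}

Consider a finite free homotopy class, and let $g$ generate the stabilizer of a lift of one of its orbits. By Lemma \ref{twisted} we may assume that $g\in G_0$. By Theorem \ref{facts} (b) we may assume, after discarding finitely many classes, that $\Fix(g)$ is a string. By Proposition \ref{finitestrings} we may assume that this string is infinite. This last case is controlled by the torus decomposition, as in \cite{BF}.

The normalizer $N$ of $\langle g\rangle$ in $G$ acts on the string, preserving adjacency. The points with stabilizer $\langle g\rangle$ form finitely many orbits of $N$. By Lemma \ref{twisted}, each of the other points of the string is the only fixed point of some element of $N$. Since the string is infinite, $N$ cannot act on it through a finite group. So the string is bi-infinite and some element of $N$ translates it non trivially. The square of this element and $g$ generate a subgroup $\Z^2$ of $G_0$.

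Consider the torus decomposition of the orientable cover of $M$ with group $G_0$. Choose a regular fiber in each Seifert piece and an essential loop in each decomposing torus. They give a finite set $H\subset G_0-\{1\}$, independent of $g$, such that $g^2$ commutes with a conjugate of an element of $H$. After conjugating $g$ we may assume that $g^2$ commutes with $h\in H$. Then $h$ preserves $\Fix(g)=(x_j)_{j\in\Z}$, and $hx_j=x_{j+d}$ for some $d$. If $d=0$ then $\Fix(g)=\Fix(h)$, which accounts for finitely many classes. If $d\neq0$ the class has at most $|d|$ elements, and it remains to bound $|d|$ in terms of $h$.

For $p,q\in\oo$ let $\delta(p,q)$ be the least number of stable and unstable segments forming a path from $p$ to $q$. This is a metric invariant under $G$. By (\ref{nest}), or its mirror image, a path from $x_0$ to $x_m$ meets the crosses of all the intermediate points. A leaf meets at most two of the crosses $X(x_j)$, since no leaf meets two opposite quadrants of a point. Hence $\delta(x_0,x_m)\geq|m|/2$. For a fixed base point $p$ and every $l\geq1$ we get
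$$l|d|/2\ \leq\ \delta(x_0,h^lx_0)\ \leq\ 2\delta(x_0,p)+l\,\delta(p,hp).$$
Therefore $|d|\leq2\delta(p,hp)$. \qed

\section{Skewed flows and Seifert pieces}\label{skewed}

In this section $\Phi$ is skewed with transversely orientable foliations. An element $f\in G$ acts on the stable leaf space $\R$ commuting with $t\mapsto t+1$. So it has a translation number $\rot(f)$. This number is invariant under conjugation, and it vanishes exactly when $f$ has a fixed point.

Let $x$ be a periodic point with stabilizer $\langle g\rangle$. Then $\Fix(g)$ is the string $(\eta^jx)_{j\in\Z}$, and its projection is a free homotopy class \cite{Fe1,Fe4}. The fixed points of $g$ in $\R$ are the leaves $s(\eta^jx)$, and they are alternately attracting and repelling. Let $N$ be the stabilizer of the string, which is the normalizer of $\langle g\rangle$. The {\em shift} $\sh:N\to\Z$, defined by $fx=\eta^{\sh(f)}x$, is a homomorphism with kernel $\langle g\rangle$, and $\sh=2\rot$ on $N$. The class is the quotient of the string by $N$, so
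\begin{equation}\label{index}
\text{the cardinality of the class is the index of $\sh(N)$ in $\Z$.}
\end{equation}
By Theorem \ref{facts} (a), elements of even shift commute with $g$ and elements of odd shift conjugate $g$ to $g^{-1}$. So the class is finite exactly when $N$ has a subgroup $\Z^2$ of index at most two.

Conversely, by Theorem \ref{facts} (d), every subgroup $\Z^2$ of $G$ preserves such a string. Its elements with fixed points are those of shift zero, and they form an infinite cyclic group. Hence the string is determined by the subgroup, and it is preserved by the normalizer of the subgroup.

Let $Y$ be a Seifert piece of $M$ with hyperbolic base orbifold and regular fiber $h$. We allow $Y=M$. We say that a class {\em belongs to $Y$} if its group $N$ is conjugate into $\pi_1(Y)$.

\begin{proposition}[Seifert pieces]\label{seifert}
The number $k=|\rot(h)|$ is a positive integer. If the base of $Y$ has a cone point of even order, then $k$ is odd and the cardinalities of the classes belonging to $Y$ form the set $E'_k$. Otherwise they form the set $E_k$. Each of these cardinalities is attained by infinitely many classes.
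\end{proposition}

\begin{proof}
If $h$ had a fixed point, then $\pi_1(Y)$ would preserve the string $\Fix(h)$ and would be virtually abelian, which it is not. So $\rot(h)\neq0$, and we take it positive. Then $h$ is not conjugate to $h^{-1}$, so it is central. As $M$ is orientable, the base is orientable. We view $\Gamma=\pi_1(Y)/\langle h\rangle$ as a non elementary Fuchsian group without parabolics.

Let $V\subset\Gamma$ be the stabilizer of the axis of a hyperbolic element, and let $N_V\subset\pi_1(Y)$ be its preimage. The group $V$ is infinite cyclic or infinite dihedral. So $N_V$ has a normal subgroup $\Z^2$ and preserves a string $\Fix(g)$, with $g\in N_V$. As $h$ commutes with $g$, its shift is even and $k$ is an integer. The image of $g$ in $\Gamma$ has infinite order, because $\rot(g)=0\neq\rot(h)$. An element of $\pi_1(Y)$ preserving the string conjugates $g$ to $g^{\pm1}$, so it lies in $N_V$.

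The group of a class belonging to $Y$ is therefore conjugate to some $N_V$. Conversely, suppose that $V$ is not peripheral. Then $g$ fixes only one vertex in the Bass--Serre tree of the torus decomposition, the one with stabilizer $\pi_1(Y)$. So $N_V$ is the whole stabilizer of the string and the class belongs to $Y$. For the same reason, non peripheral groups $V$ which are not conjugate in $\Gamma$ give different classes. Only finitely many conjugacy classes of groups $V$ are peripheral.

\medskip\noindent
\underline{Case 1} $-$ $V$ is dihedral.

The square of a lift of an involution of $\Gamma$ is an odd power of $h$, since $G$ is torsion free. So we can choose the lift with square $h$, and then its shift is $k$. Two such lifts generate $N_V$, so $\sh(N_V)=k\Z$. As $N_V$ is not abelian, $k$ is odd.

This case occurs exactly when $\Gamma$ has an involution, that is, when the base has a cone point of even order. Indeed, if $o\in\mathbb H^2$ is fixed by an involution, then the line through $o$ and any other point of $\Gamma o$ has dihedral stabilizer. There are infinitely many such lines because the limit set of $\Gamma$ is infinite. Each axis has only finitely many translates through $o$, so we get infinitely many conjugacy classes of groups $V$.

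\medskip\noindent
\underline{Case 2} $-$ $V$ is cyclic.

Then $N_V=\langle f,h\rangle$ is abelian, $\rot(f)$ is an integer, and $\sh(N_V)$ has index $2\gcd(\rot(f),k)$, which is in $E_k$. It remains to show that for each $a\in\Z$ there are infinitely many conjugacy classes of cyclic groups $V$ for which we can take $\rot(f)=a$.

Fix a non trivial $g\in\pi_1(Y)$ with fixed points. Let $\xi\in\R$ be an attracting fixed point of $g$ and let $I$ be its basin, an open interval of length one. We first find, for every $a\in\Z$,
\begin{equation}\label{ba}
b_a\in\pi_1(Y)\quad\text{such that } b_a\xi\in I+a \text{ and $b_a\xi$ is not fixed by $g$.}
\end{equation}
Let $g'$ be a conjugate of $g$ in $\pi_1(Y)$ whose image in $\Gamma$ has a different axis. Then $g$ and $g'$ have no common non trivial power, and hence no common fixed point in $\R$. The complementary intervals of their two fixed sets form a locally finite open cover of $\R$. Call such an interval good if it meets the orbit of $\xi$ under $\pi_1(Y)$. Applying powers of $g$ or $g'$, we see that this orbit accumulates at both ends of a good interval. So both ends lie in good intervals. The union of the good intervals is thus non empty, open and closed, and it equals $\R$. The closure of $I+a$ contains a fixed point of $g'$. A good interval containing this point is a complementary interval for $g$, and it lies in $I+a$. This proves (\ref{ba}).

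Now let
$$f_n=b_a\,g^n\,b_0\,g^{2n}\,b_0\,g^{4n}.$$
Take a compact interval $J\subset I$ with $\xi$, $b_0\xi$ and $b_a\xi-a$ in its interior. For large $n$ we have $f_n(J)\subset J+a$, so $\rot(f_n)=a$.

Let $A\subset\mathbb H^2$ be the axis of the image of $g$, and let $\tau$ be its translation length. The elements $b_a$ and $b_0$ do not preserve $\Fix(g)$, so their images do not preserve $A$. Distinct translates of $A$ stay close only along segments of bounded length. It follows that for large $n$ the image of $f_n$ is hyperbolic, and that its axis follows successive translates of $A$ along segments of lengths
$$\dots,\ n\tau,\ 2n\tau,\ 4n\tau,\ n\tau,\ 2n\tau,\ 4n\tau,\ \dots$$
up to errors and gaps which are bounded independently of $n$. It follows any other translate only for a bounded length. The stabilizer $V_n$ of this axis preserves the pattern of lengths. The pattern has no reversing symmetry and no shorter period, so $V_n$ is cyclic and is generated by the image of $f_n$. The translation lengths tend to infinity, so the $V_n$ lie in infinitely many conjugacy classes.
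\end{proof}

\noindent
{\bf Remark} $-$ It is stated in \cite{Fe4}, and in the introduction of \cite{BF}, that all classes of a $k$-fold fiberwise cover of a geodesic flow have $2k$ elements. This count is valid only over those orbits whose lifts close up after one turn. An orbit with monodromy $a\in\Z/k$ has $\gcd(a,k)$ lifts, and the set of cardinalities is $E_k$.

\section{Flows with prescribed cardinalities}\label{examples}

\subsection{Dehn surgery followed by a finite cover}

We will use the homology of unit tangent bundles. Let $A$ be a compact connected oriented orbifold of genus $p$, with $b$ boundary curves and $q$ cone points, all of order two. Write $\vec c$ for the tangent lift of an oriented curve $c$. Then $H_1(T_1A)$ is generated by the fiber $h$, the tangent lifts of $2p$ standard handle curves, the tangent lifts of the boundary curves, and the tangent lifts $z_1,\dots,z_q$ of small positive loops around the cone points. The relations are
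\begin{equation}\label{homology}
2z_j=h,\qquad \sum_{c\subset\partial A}\vec c\ =\ (2-2p-b-q)\,h+\sum_j z_j .
\end{equation}
The second one is the Poincar\'e--Hopf formula for the complement of the cone points.

\begin{proposition}\label{algebraic}
Every divisor set equals $\Sigma(\Phi)$ for a finite cover $\Phi$ of the geodesic flow of a closed orientable hyperbolic orbifold.
\end{proposition}

\begin{proof}
For $E_k$ take $q=0$ and $p=k+1$. For $E'_k$ take $q=1$ and $p\geq2$ with $4p\equiv3 \pmod k$. By (\ref{homology}) there is a homomorphism to $\Z/k$ sending $h$ to $1$. For the geodesic flow $|\rot(h)|=1$, so the fiber $h^k$ of the associated cover has $|\rot(h^k)|=k$. When $q=1$ the kernel contains $z_1^k$, which projects to an involution. Now apply Proposition \ref{seifert}.
\end{proof}

To combine several cardinalities we have to unroll the fibers by different amounts in different parts of the manifold. This becomes possible after surgery along simple geodesics separating those parts, in the spirit of Handel and Thurston \cite{HT}. As in \cite{Fe4}, the surgery also makes the rest of the manifold hyperbolic.

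\begin{theorem}[prescribed mixed behavior]\label{mixed}
Let $F$ be a finite set of positive integers and let $U$ be a finite union of divisor sets. Either may be empty. In infinitely many manifolds there are skewed flows $\Phi$ with transversely orientable foliations such that
$$\Sigma(\Phi)=F\cup U\cup\{\infty\},$$
and the values attained by infinitely many closed orbits are exactly those in $U\cup\{\infty\}$.
\end{theorem}

\begin{proof}
If $F$ and $U$ are both empty, use the examples of \cite{Fe1} in hyperbolic manifolds. Otherwise associate to each element of $F$, and to each divisor set making up $U$, an orbifold $B_i$ and an integer $k_i$, with $1\leq i\leq r$, according to this table. All cone points have order two.
\begin{center}
\begin{tabular}{c|l|l}
type & to be realized & $B_i$\\ \hline
I & the even number $2k_i$ & annulus\\
II & the odd number $k_i$ & disk with two cone points\\
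III & the set $E_{k_i}$ & torus with one hole\\
IV & the set $E'_{k_i}$, $k_i$ odd & disk with three cone points
\end{tabular}
\end{center}

\noindent
{\bf The orbifold and the link.}
Let $q_i$ be the number of cone points of $B_i$. If $q_i=0$ put $p_i=k_i$. Otherwise $k_i$ is odd, and we choose $p_i\geq1$ so that $k_i$ divides $4p_i+q_i$. Let $A_i$ be an oriented orbifold of genus $p_i$ with $q_i$ cone points and two boundary curves $c_i,c'_i$, which carry the boundary orientation. Embed $B_i$ in the interior of $A_i$ with connected complement. In type I take it to be a neighborhood of a handle curve.

Glue all the $A_i$ to a connected oriented surface $A_0$ of genus at least two with $2r$ boundary curves. This gives a closed oriented hyperbolic orbifold $Q$. We make the curves $c_i,c'_i$ geodesic. In types III and IV we make $\partial B_i$ geodesic. In type I we take $B_i$ to be a thin neighborhood of a closed geodesic, and in type II a thin neighborhood of a geodesic segment joining its cone points.

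The complement $S$ of the $B_i$ is a connected surface, in which the curves $c_i,c'_i$ are non peripheral and pairwise non isotopic. Choose a simple closed geodesic $c_0$ in $S$ such that $c_0\cup c_1$ fills $S$. For instance, apply a high power of a pseudo-Anosov map of $S$ to $c_1$. Let $L$ be the link formed by the orbits $\vec c_0$, $\vec c_i$ and $\vec c\,'_i$ of the geodesic flow of $Q$. By Theorem \ref{link} the manifold $T_1S-L$ is hyperbolic.

\medskip\noindent
{\bf A cohomology class.}
Let $\nu$ be a common multiple of the $k_i$, and choose $e_i\in\Z/\nu$ of order $k_i$. For $i\geq1$ define $\varphi_i:H_1(T_1A_i)\to\Z/\nu$ as follows. It vanishes on the lifts of the handle curves, it sends the fiber $h_i$ to $e_i$, and
$$\varphi_i(\vec c_i)=1,\qquad \varphi_i(\vec c\,'_i)=-1,\qquad \varphi_i(z_j)=\tfrac{k_i+1}{2}\,e_i .$$
The relations (\ref{homology}) hold by the choice of $p_i$. On $T_1A_0$ let $\varphi_0$ be the pullback of a homomorphism $H_1(A_0)\to\Z/\nu$ which is $1$ on each $c_i$ and $-1$ on each $c'_i$, for $i\geq 1$.

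Once the curves $\vec c_i,\vec c\,'_i$ with $i\geq1$ are removed from $T_1Q$, the pieces $T_1A_i$ meet $T_1A_0$ along open annuli whose cores are parallel to these curves. The classes $\varphi_i$ agree on those cores. By Mayer--Vietoris they are the restrictions of a single class. Removing $\vec c_0$ too, we get
$$\varphi:H_1(T_1Q-L)\to\Z/\nu,$$
which vanishes on the meridian of $\vec c_0$. Along each of the other components of $L$ the vertical torus is transverse to the stable leaf. So the longitude $\lambda$ of that component is parallel to the core of the corresponding annulus, and $\varphi(\lambda)=\pm1$. For every component of $L$, therefore, the equation $\varphi(\mu+n\lambda)=0$ holds for all $n$ in some residue class modulo $\nu$.

\medskip\noindent
{\bf The surgery.}
Do $(1,n)$ surgery on the components of $L$, one after the other. Each time choose $n$ in that residue class, with the sign given by Theorem \ref{surgery}, and with $|n|$ large. We obtain a skewed flow $\Phi'$ with transversely orientable foliations in a manifold
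$$M'=M_{hyp}\cup T_1B_1\cup\dots\cup T_1B_r .$$
Here $M_{hyp}$ has hyperbolic interior, by the hyperbolic Dehn surgery theorem \cite{Th}. The class $\varphi$ descends to a homomorphism $\pi_1(M')\to\Z/\nu$.

Each $B_i$ contains a closed geodesic, which in type II runs back and forth along the segment. The unit vectors along it form an immersed torus made of two elementary Birkhoff annuli, and the surgery does not affect them. A lift of this torus to the universal cover of $M'$ contains a sequence of distinct orbits in which consecutive ones are the corners of a lozenge. The fiber $h_i$ moves this sequence by two places. Hence $|\rot(h_i)|=1$ for the flow $\Phi'$.

Consider the Bass--Serre tree of the above splitting of $M'$. Every subgroup $\Z^2$ of $\pi_1(M')$ fixes a vertex lying over some $T_1B_i$. It fixes only one such vertex, since distinct cusp subgroups of $\pi_1(M_{hyp})$ intersect trivially. So its normalizer fixes that vertex too. Consequently the group $N$ of any finite class is conjugate into some $\pi_1(T_1B_i)$. In types I and II the group $\pi_1(T_1B_i)$ has a normal subgroup $\Z^2$, so it is the full stabilizer of one string and it accounts for no other.

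\medskip\noindent
{\bf The cover.}
Let $\Phi$ be the lift of $\Phi'$ to the finite regular cover $M$ with group $\ker\varphi$. The orbit space and the strings do not change, and each stabilizer $N$ is replaced by $N\cap\ker\varphi$. So every finite class of $\Phi$ comes from one of the $B_i$. We compute the cardinalities with (\ref{index}).
\begin{itemize}
\item Type I. The group $N$ is generated by $h_i$ and the tangent lift of the core of $B_i$. The latter has shift zero and lies in $\ker\varphi$. As $\varphi(h_i)$ has order $k_i$, we get finitely many classes, each with $2k_i$ elements.
\item Type II. The group $N$ is generated by $z_1,z_2$, with $z_1^2=z_2^2=h_i$. They have the same shift $\pm1$ and the same image under $\varphi$, which has order $k_i$. We get finitely many classes, each with $k_i$ elements.
\item Types III and IV. A component of the preimage of $T_1B_i$ is a Seifert piece with regular fiber $h_i^{k_i}$, and $|\rot(h_i^{k_i})|=k_i$. In type III its base has no cone point. In type IV it has one of order two, since $z_1^{k_i}\in\ker\varphi$. By Proposition \ref{seifert} we get exactly the set $E_{k_i}$, respectively $E'_{k_i}$, and each value is attained by infinitely many classes.
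\end{itemize}
The manifold $M$ is not Seifert fibered, so $\Phi$ has an infinite class by Theorem \ref{allfinite}. Finally, the first Betti number of $M$ is at least twice the genus of $A_0$ minus $2r+1$. So varying $A_0$ gives infinitely many manifolds.
\end{proof}

\subsection{Covers of the Bonatti--Langevin flow}

\begin{theorem}\label{finite}
Every finite set $F$ of positive integers with $1\in F$ equals $\Sigma(\Phi)$ for a connected finite cover $\Phi$ of the flow in Theorem \ref{BLflow}.
\end{theorem}

\begin{proof}
We use the notation of subsection \ref{torus}. The flow enters $P$ through one boundary torus and exits through the other. Say that a cover of one of these tori has type $(a,b)$ if it corresponds to the subgroup $\langle c^a,h^b\rangle$. The gluing map lifts to a map from an exit of type $(a,b)$ to an entrance of type $(b,a)$.

If $F=\{1\}$ we take the trivial cover. Otherwise write $\pi_1(Z)=\langle w,c_1,c_2\mid w^2c_1c_2\rangle$, where $c_1,c_2$ are the boundary curves. For each $v\in F$ with $v\geq2$, the permutations
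$$w\mapsto(v-1\ \ v),\qquad c_1\mapsto(1\ 2\ \cdots\ v-1),\qquad c_2\mapsto(1\ 2\ \cdots\ v-1)^{-1}$$
define a connected cover of $Z$ of degree $v$. Let $P_v$ be the pullback of $P$ to this cover. It has two entrances, of types $(v-1,1)$ and $(1,1)$, and two exits of the same types. Let $P'_v$ be the cover of $P$ by itself given by $t\mapsto(v-1)t$. Its entrance and its exit have type $(1,v-1)$.

Glue the exit of type $(v-1,1)$ of $P_v$ to the entrance of $P'_v$, and the exit of $P'_v$ to the entrance of type $(v-1,1)$ of $P_v$. The resulting block has one entrance and one exit, both of type $(1,1)$. Glue the blocks for the different $v$ in a cycle. This is a connected finite cover. Let $\Phi$ be the lifted flow and let $T$ be the preimage of the transverse torus, cooriented by the flow.

A closed orbit which meets $T$ is alone in its class. Otherwise, by Theorem \ref{facts} (a), a positive power of it would be freely homotopic to a negative power of a closed orbit, as oriented curves. But the first curve has positive intersection number with $T$ and the second does not.

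The remaining closed orbits are fibers. There are $v$ of them in $P_v$ and one in $P'_v$. Fibers of the same piece are freely homotopic. Fibers of different pieces are not. Indeed, the fibrations do not match along any component of $T$, so in the Bass--Serre tree the fiber of a piece fixes exactly the edges at one vertex lying over that piece. Hence $\Sigma(\Phi)=F$.
\end{proof}

\subsection{Proof of the Main theorem}

Finite sets containing $\infty$ are realized by Theorem \ref{mixed}, the other finite sets containing $1$ by Theorem \ref{finite}, and the divisor sets by Proposition \ref{algebraic}. All the manifolds are orientable. All the flows are transitive, being $\R$-covered or connected finite covers of a transitive Anosov flow.

Conversely let $\Phi$ be any Anosov flow. By Theorem \ref{bound} the set $\Sigma(\Phi)$ is finite. Suppose that it contains neither $1$ nor $\infty$. Then $\Phi$ is not a suspension. A periodic point which is not a corner gives a class with one element, so $\Phi$ is $\R$-covered by Theorem \ref{facts} (e). An element reversing the orientation of one of the two leaf spaces would fix a leaf, and hence a point. By Lemma \ref{twisted} this would also give a class with one element. So $\Phi$ is skewed with transversely orientable foliations. By Theorem \ref{allfinite} the manifold $M$ is Seifert fibered. Every class then belongs to $Y=M$, and $\Sigma(\Phi)$ is a divisor set by Proposition \ref{seifert}. \qed

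\section{A refinement for $\R$-covered flows}

Let $\Sigma^*(\Phi)\subset\Sigma(\Phi)$ be the set of values $m$ such that infinitely many closed orbits have a class of cardinality $m$. The examples of \cite{Fe4} have $\Sigma=\Sigma^*=E_1\cup\{\infty\}$.

\begin{theorem}\label{refined}
The pairs $(\Sigma,\Sigma^*)=(\Sigma(\Phi),\Sigma^*(\Phi))$ which occur for $\R$-covered Anosov flows with transversely orientable foliations are exactly the following:
\begin{itemize}
\item[i)] $\Sigma=\Sigma^*=\{1\}$;
\item[ii)] $\Sigma=\Sigma^*$ is a divisor set;
\item[iii)] $\Sigma^*=U\cup\{\infty\}$, where $U$ is a finite, possibly empty, union of divisor sets, and $\Sigma$ is any finite set containing $\Sigma^*$.
\end{itemize}
\end{theorem}

\begin{proof}
These pairs are realized by suspensions, by Propositions \ref{algebraic} and \ref{seifert}, and by Theorem \ref{mixed}. Conversely, a suspension gives i), and a skewed flow in a Seifert manifold gives ii) by Proposition \ref{seifert}.

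In the remaining case $\infty\in\Sigma^*$ by Theorem \ref{allfinite}, and $\Sigma$ is finite by Theorem \ref{bound}. Let $g$ represent an orbit of a finite class. It lies in a subgroup $\Z^2$, so there are two possibilities. Either $g$ is conjugate to a non peripheral element of a Seifert piece with hyperbolic base, and then the class belongs to that piece. Or $g^2$ is conjugate into the group of a decomposing torus, and each such torus accounts for one class. So all but finitely many finite classes belong to Seifert pieces with hyperbolic base. By Proposition \ref{seifert}, the set $\Sigma^*-\{\infty\}$ is the union of the divisor sets of these pieces.
\end{proof}

By the proof of the Main theorem, Theorem \ref{refined} applies to every Anosov flow with $1\notin\Sigma(\Phi)$. For flows outside the scope of Theorem \ref{refined} we have not determined the possible sets $\Sigma^*(\Phi)$.

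{\footnotesize
\begin{thebibliography}{AFW}
\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-manifold groups}, European Mathematical Society, 2015.
\bibitem[Ba1]{Ba1} T. Barbot, {\em Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems {\bf 15} (1995).
\bibitem[Ba2]{Ba2} T. Barbot, {\em Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. {\bf 70} (1995).
\bibitem[Ba3]{Ba3} T. Barbot, {\em Generalizations of the Bonatti--Langevin example of Anosov flow and their classification up to topological equivalence}, Comm. Anal. Geom. {\bf 6} (1998).
\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti and K. Mann, {\em Nontransitive pseudo-Anosov flows}, arXiv:2411.03586.
\bibitem[BF]{BF} T. Barthelm\'e and S. Fenley, {\em Counting periodic orbits of Anosov flows in free homotopy classes}, Comment. Math. Helv. {\bf 92} (2017), arXiv:1505.07999.
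\bibitem[BL]{BL} C. Bonatti and R. Langevin, {\em Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems {\bf 14} (1994).
\bibitem[CL]{CL} D. Cooper and D. Long, {\em Virtually Haken Dehn-filling}, J. Differential Geom. {\bf 52} (1999).
\bibitem[CR]{CR} T. Cremaschi and J. A. Rodr\'iguez-Migueles, {\em Hyperbolicity of link complements in Seifert-fibered spaces}, Algebr. Geom. Topol. {\bf 20} (2020), arXiv:1812.00567.
\bibitem[Fe1]{Fe1} S. Fenley, {\em Anosov flows in 3-manifolds}, Ann. of Math. {\bf 139} (1994).
\bibitem[Fe2]{Fe2} S. Fenley, {\em Quasigeodesic Anosov flows and homotopic properties of flow lines}, J. Differential Geom. {\bf 41} (1995).
\bibitem[Fe3]{Fe3} S. Fenley, {\em The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. {\bf 73} (1998).
\bibitem[Fe4]{Fe4} S. Fenley, {\em Diversified homotopic behavior of closed orbits of some $\R$-covered Anosov flows}, arXiv:1403.0310.
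\bibitem[Fe5]{Fe5} S. Fenley, {\em Non $\R$-covered Anosov flows in hyperbolic 3-manifolds are quasigeodesic}, arXiv:2210.09238.
\bibitem[Fr]{Fr} D. Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology {\bf 22} (1983).
\bibitem[Ga]{Ga} F. Gavril, {\em The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B {\bf 16} (1974).
\bibitem[HT]{HT} M. Handel and W. Thurston, {\em Anosov flows on new three manifolds}, Invent. Math. {\bf 59} (1980).
\bibitem[Ia]{Ia} I. Iakovoglou, {\em Markov partitions for non-transitive expansive flows}, arXiv:2406.13666.
\bibitem[Ra]{Ra} M. Ratner, {\em Markov partitions for Anosov flows on $n$-dimensional manifolds}, Israel J. Math. {\bf 15} (1973).
\bibitem[Sh]{Sh} M. Shannon, {\em Dehn surgeries and smooth structures on 3-dimensional transitive Anosov flows}, thesis, Universit\'e de Bourgogne, 2020.
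\bibitem[Th]{Th} W. Thurston, {\em The geometry and topology of 3-manifolds}, Princeton University lecture notes.
\end{thebibliography}
}

\end{document}
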